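\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Free subgroups from visible random walks in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
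The Tits alternative is an open problem for fundamental groups of closed nonpositively curved manifolds. We prove it for all subgroups that carry a random walk whose two limit points are joined by a geodesic. The dimension and the smooth metric are arbitrary, and no rank one element is assumed. The proof has two independent parts. An entropy argument shows that, near one limit point, the Tits geodesics between the two limit points do not depend on the other one. A convexity argument in the Tits cone, valid in general CAT(0) spaces, turns this independence into ping-pong. The hypothesis on the limit points is not removed, so the full alternative remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $M$ be a closed smooth Riemannian manifold of nonpositive sectional curvature, with universal cover $X$. Amenable subgroups of $\pi_1M$ are virtually abelian \cite{BS,AB}. It is a long-standing question whether every other subgroup contains a nonabelian free group, as Tits \cite{Ti} proved for linear groups.

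If the subgroup contains a rank one element, ping-pong on the visual boundary $\partial X$ gives a positive answer \cite{Bal}. Without rank one elements, a long isometry attracts only towards a ball in the Tits metric. The errors made at successive letters of a word need not be contracted, and they could accumulate until the word closes up. This paper gives a mechanism that prevents the accumulation.

\subsection{Visible random walks}
Let $H$ be a finitely generated group of isometries of a proper CAT(0) space $X$, and fix $o\in X$. By a \emph{random walk} on $H$ we mean a sequence $(g_n)_{n\in\mathbb Z}$ of independent elements whose common law $\mu$ is symmetric and has finite generating support. Put $w_0=1$ and $w_n=w_{n-1}g_n$ for $n\in\mathbb Z$. The \emph{drift} is $\ell=\lim d(o,w_no)/n$. If $\ell>0$, then $w_no$ and $w_{-n}o$ converge almost surely to points $\xi$ and $\eta$ of $\partial X$ as $n\to\infty$ \cite{KM}. The drift is positive for every non-amenable subgroup of $\pi_1M$.

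A walk with positive drift is called \emph{visible} if $\xi$ and $\eta$ are joined by a geodesic line with positive probability. By ergodicity they are then joined almost surely. The line may bound flat half-planes, and its parallel set is arbitrary.

\begin{thm}\label{MainThm}
Let $M$ be a closed nonpositively curved Riemannian manifold. A finitely generated subgroup of $\pi_1M$ that carries a visible random walk contains a nonabelian free group.
\end{thm}

Discreteness is only used to deal with fixed points at infinity. Say that a Hadamard manifold has \emph{bounded geometry} if its curvature tensor and the first two covariant derivatives of that tensor are bounded.

\begin{thm}\label{BddGeomThm}
Let $H$ be a finitely generated group of isometries of a Hadamard manifold $X$ of bounded geometry. If $H$ fixes no point of $\partial X$ and carries a visible random walk, then $H$ contains a nonabelian free group.
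\end{thm}

Theorem \ref{MainThm} restricts the geometry of any counterexample to the Tits alternative. The points $\xi,\eta$ are always at angular distance $\pi$. Denote by
$$I(\xi,\eta)=\{a\in\partial X:\angle(\xi,a)+\angle(a,\eta)=\pi\}$$
the union of $\{\xi,\eta\}$ with all Tits geodesics of length $\pi$ between them.

\begin{cor}\label{OneSidedCor}
Let $H<\pi_1M$ be finitely generated, not virtually abelian, and without nonabelian free subgroups. For every random walk on $H$, the following hold almost surely.
\begin{enumerate}
\item The distance from $o$ to the segment $[w_{-n}o,w_no]$ tends to infinity.
\item The set $I(\xi,\eta)$ lies in the ball of radius $\pi/2$ about one of its points.
\end{enumerate}
\end{cor}

\begin{rem}
We are not able to exclude the situation in Corollary \ref{OneSidedCor}. Thus this paper falls short of the full Tits alternative for $\pi_1M$.
\end{rem}

\subsection{Regular random walks}
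The proof passes through a property that makes sense in any CAT(0) space. Choose a Tits geodesic from $\eta$ to $\xi$ in a stationary way, possibly using extra randomness. The walk is \emph{regular} if, for every such choice, a short initial segment is independent of the increments $(g_n)_{n\ge1}$. See Definition \ref{RegularDef}. In a symmetric space, such a segment lies in a closed Weyl chamber containing $\eta$.

\begin{thm}\label{RegularFreeThm}
Let $X$ be a proper CAT(0) space whose Tits boundary has finite geometric dimension. Let $H$ be a finitely generated group of isometries which either fixes no point of $\partial X$, or is contained in a group acting properly and cocompactly on $X$. If $H$ carries a regular random walk, then $H$ contains a nonabelian free group.
\end{thm}

\begin{thm}\label{VisibleRegularThm}
On a Hadamard manifold of bounded geometry, every visible random walk is regular.
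\end{thm}

For a merely smooth metric, parallel sets may have boundary, so Tits geodesics need not extend. For this reason we do not play ping-pong on the support of the hitting measure. We construct instead a finite-dimensional CAT(0) space of boundary maps, each having a uniquely stationary support, and play on the support of a map at an interior point of that space.

\subsection{Historical remarks and further questions}
Ballmann and Eberlein \cite{BE} proved that $\pi_1M$ itself contains a free group unless $M$ is flat. The alternative for all subgroups was proved for closed real analytic $4$-manifolds by Xie \cite{Xie}, for cube complexes by Sageev and Wise \cite{SW}, and for $2$-dimensional complexes by Osajda and Przytycki \cite{OP}. Recently, Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW} showed that torsion subgroups of CAT(0) groups are finite. Cavallucci, Lytchak and Stadler \cite{CLS1} proved rank rigidity for geometric actions on geodesically complete spaces; see also \cite{CLS2}. Rank rigidity describes the cocompact group. It does not treat a subgroup without rank one elements inside a rank one group, which is the case of interest here.

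Several ideas used below come from earlier work. The ping-pong criterion rests on the $\pi$-convergence of Papasoglu and Swenson \cite{PS}. Our rigid sections are a stationary counterpart of the incompressible sets of Guralnik and Swenson \cite{GS}. Equidistant families of closed sets are central in \cite{Ly,St,CLS2}, and boundary maps with CAT(0) targets were constructed in \cite{BDL}. The passage from exponential convergence to a common sector at infinity goes back to Ballmann, Brin and Eberlein \cite{BBE}. Section \ref{SecVisible} follows the principle that neutral directions carry no entropy \cite{Led,LY,AV}, and uses a partition of the kind introduced by Ma\~n\'e \cite{Ma}.

\begin{quest}
Is every random walk on a non-amenable finitely generated subgroup of $\pi_1M$ regular?
\end{quest}
By Theorem \ref{RegularFreeThm}, a positive answer would give the full Tits alternative for $\pi_1M$.

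\subsubsection*{\textbf{Organization of the paper}}
Section \ref{SecPrelim} sets up the Tits cone, sections over a random walk and the ping-pong criterion. Rigid sections are constructed in Section \ref{SecRigid}, and Theorem \ref{RegularFreeThm} is proved in Section \ref{SecFree}. Section \ref{SecVisible} proves Theorem \ref{VisibleRegularThm}. The remaining statements are deduced in Section \ref{SecProofs}.

\section{Preliminary}\label{SecPrelim}

Throughout, $X$ is a proper CAT(0) space with finite-dimensional Tits boundary, and $H$ carries a random walk with drift $\ell>0$. For $a\in\partial X$, we write $r_{x,a}$ for the ray from $x$ to $a$, and $b_a$ for the Busemann function with $b_a(o)=0$. Recall that
\begin{equation}\label{SlopeEq}
\lim_{s\to\infty}b_a(r_{x,a'}(s))/s=-\cos\angle(a,a').
\end{equation}
We use \cite{BH} as a general reference.

\subsection{The Tits cone}
Let $(\C,\rho)$ be the Euclidean cone over $(\partial X,\angle)$, with apex $0$. It is a complete CAT(0) space of finite geometric dimension $D$. We identify $\partial X$ with its unit sphere. Put $|x|=\rho(0,x)$ and
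$$\ip xy=|x||y|\cos\angle(x,y)=\tfrac12\big(|x|^2+|y|^2-\rho(x,y)^2\big).$$
The function $\ip x\cdot$ is a nonpositive multiple of a Busemann function of $\C$. It is therefore concave and $|x|$-Lipschitz.

The cone topology of $\partial X$ induces a second, coarser topology on $\C$. In this topology the balls $\{|x|\le r\}$ are compact and metrizable, $|\cdot|$ is continuous, $\ip\cdot\cdot$ is upper semicontinuous, and $\rho$ is lower semicontinuous.

\begin{conv}
In $\C$, the words closed, compact, measurable and support refer to the coarser topology. Convexity, angles and barycenters refer to $\rho$.
\end{conv}

We collect the facts needed about finite-dimensional spaces.

\begin{lem}\label{FiniteDimLem}
The geometric dimension of a complete CAT(0) space $Y$ is the supremum of the topological dimensions of its compact subsets \cite[Theorem A]{Kl}. Suppose that it equals $k$, where $1\le k<\infty$.
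\begin{enumerate}
\item \textup{(Helly \cite{Kl,Iv})} A finite family of closed convex subsets has a common point if any $k+1$ of them have one.
\item \textup{(Jung \cite[Theorem 1.3]{CL})} A subset of diameter $s$ has circumradius at most $s\sqrt{k/(2k+2)}$.
\item \textup{(\cite[Theorem B]{Kl}, \cite[Lemma 3.1]{BL})} For some $p\in Y$, the space of directions $\Sigma_pY$ contains a round $(k-1)$-sphere. Every direction at $p$ has an antipode in this sphere.
\end{enumerate}
\end{lem}

Barycenters in a complete CAT(0) space satisfy Jensen's inequality. Any four points satisfy Reshetnyak's inequality
\begin{equation}\label{QuadEq}
\rho(p',y)^2+\rho(p,y')^2\le\rho(p,y)^2+\rho(p',y')^2+2\rho(p,p')\rho(y,y').
\end{equation}
See \cite{Stu} for both facts.

\subsection{Sections over a random walk}
Let $\Omega=(\supp\mu)^{\mathbb Z}$ carry the product measure $\mathbb P$ and the shift $T$, so that $g_n\circ T=g_{n+1}$. We call $(g_n)_{n\ge1}$ the \emph{future} and $(g_n)_{n\le0}$ the \emph{past}. The theorem of Karlsson and Margulis \cite{KM} says that almost surely
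\begin{equation}\label{TrackEq}
d(w_no,r_{o,\xi}(\ell n))=o(n),\qquad d(w_{-n}o,r_{o,\eta}(\ell n))=o(n).
\end{equation}
Here $\xi$ depends on the future and $\eta$ on the past. They have the same law $\nu$. Put $A=\supp\nu$.

An \emph{extension} is an invertible measure preserving system on a standard probability space, together with a factor map onto $(\Omega,\mathbb P,T)$. Its transformation is again denoted by $T$, and $\omega$ denotes the image point in $\Omega$. Countably many ergodic extensions have a common ergodic extension: take an ergodic component of their relatively independent joining.

\begin{defn}
A \emph{section} is a measurable map $z$ from an extension to an $H$-space such that $z\circ T=g_1^{-1}z$. It is \emph{forward} if it is independent of the past, and \emph{backward} if it is independent of the future. We write $\supp z$ for the support of its law.
\end{defn}

For example, $\xi$ is forward and $\eta$ is backward. On an ergodic extension, an $H$-invariant function of sections is almost surely constant. We use this without comment for norms, distances and angles.

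\begin{lem}\label{SectionLem}
Let $Z$ be a compact metrizable $H$-space.
\begin{enumerate}
\item The law $\lambda$ of a forward section in $Z$ is $\mu$-stationary, so its support is $H$-invariant. The conditional law of the section given $\omega$ is $\lambda_\omega=\lim w_n\lambda$, which depends only on the future. The symmetric statement holds for backward sections.
\item Every stationary measure on $Z$ is the law of a forward section. If the measure is extremal, the extension can be chosen ergodic.
\item Let $Q\subseteq Z\times\partial X\times\partial X$ be closed and invariant, with almost surely non-empty fiber over $(\xi,\eta)$. Then some ergodic extension carries a section $z$ with $(z,\xi,\eta)\in Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $z=w_n(z\circ T^n)$, and $z\circ T^n$ is independent of $(g_k)_{k\le n}$. So the conditional law of $z$ given these variables is $w_n\lambda$. Apply martingale convergence. The time reversal $g_n\mapsto g_{1-n}^{-1}$ gives the backward statement.

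(2) Use the measure $\int\delta_\omega\otimes\lambda_\omega\,d\mathbb P$ and the map $(\omega,z)\mapsto(T\omega,g_1^{-1}z)$. The inverse of this system is the natural extension of the usual skew product of $\lambda$, which is ergodic when $\lambda$ is extremal. See \cite[Chapter 2]{BQ}.

(3) Consider the probability measures on $\Omega\times Z$ with marginal $\mathbb P$ for which $(z,\xi,\eta)\in Q$ almost surely. They form a convex set, which is non-empty by measurable selection and compact by Lusin's theorem. The map in (2) preserves this set, hence fixes one of its points. Take an ergodic component.
\end{proof}

\begin{lem}\label{ParallelLem}
Every section $z$ in $\C$ satisfies $\ip z\xi+\ip z\eta=0$ almost surely.
\end{lem}
\begin{proof}
We may assume $|z|=1$. The sequence $b_z(w_no)$, $n\in\mathbb Z$, is the additive cocycle generated by the bounded function $b_z(g_1o)$. By Birkhoff's theorem, $b_z(w_no)/n$ has the same limit as $n\to+\infty$ and as $n\to-\infty$. By (\ref{SlopeEq}) and (\ref{TrackEq}), these limits are $-\ell\ip z\xi$ and $\ell\ip z\eta$.
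\end{proof}

Taking $z=\xi$ gives $\angle(\xi,\eta)=\pi$. Hence $\xi$ and $\eta$ span a line in $\C$, and all sections take values in its parallel set
$$\cP=\{z:\ip z\xi+\ip z\eta=0\}=\R\times\cL,\qquad \cL=\{e:\ip e\xi=\ip e\eta=0\}.$$
We write $z=(t(z),e(z))$, where $t(z)=\ip z\xi$. Then $\eta=(-1,0)$ and $\ip{(t,e)}{(t',e')}=tt'+\ip e{e'}$.

\begin{defn}\label{RegularDef}
A random walk with positive drift is \emph{regular} if, for every section $e$ with values in $\cL$ on an ergodic extension, there exists $\delta>0$ such that the section $(-1,\delta e)$ is backward.
\end{defn}

Backward sections are useful because they give inequalities on entire supports.

\begin{lem}\label{SupportIneqLem}
Let $x,y$ be sections in $\C$ on an ergodic extension. Suppose that $x$ is backward and $y$ is a function of the future. Then
$$\ip{x'}{y'}\ge\ip xy\qquad\text{for all }x'\in\supp x,\ y'\in\supp y.$$
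\end{lem}
\begin{proof}
The right side is a constant. By independence, $\supp(x,y)=\supp x\times\supp y$. Now use upper semicontinuity.
\end{proof}

\subsection{A convex cone containing the limit points}
Define two closed, convex, $H$-invariant cones
$$A^\circ=\{z:\ip za\ge0\text{ for all }a\in A\},\qquad K=\{z:\ip z{z'}\ge0\text{ for all }z'\in A^\circ\}.$$
Clearly $A\subseteq K$. The centralizer argument in the next proof is classical; compare \cite{BS}.

\begin{lem}\label{ConeLem}
If $H$ fixes no point of $\partial X$, or lies in a group $\Gamma$ acting properly and cocompactly, then $K\cap A^\circ=\{0\}$.
\end{lem}
\begin{proof}
Suppose not. The unit vectors of $K\cap A^\circ$ form a non-empty invariant set of diameter at most $\sqrt2$. By Jung's inequality its circumradius is less than $1$, so its circumcenter is a nonzero point of $K\cap A^\circ$. Thus $H$ fixes a point $\zeta\in K\cap\partial X$. This settles the first case.

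In the second case, choose $\gamma_n\in\Gamma$ with $\gamma_no$ at bounded distance from $r_{o,\zeta}(n)$. For each generator $s$ of $H$, the elements $\gamma_n^{-1}s\gamma_n$ move $o$ by a bounded amount. They are therefore constant along a subsequence $(n_i)$. The elements $c_i=\gamma_{n_i}\gamma_{n_1}^{-1}$ then centralize $H$. Each $c_i$ has bounded displacement on $Ho$, so it fixes $A$ pointwise and preserves $K$.

After passing to a further subsequence, the rays $c_i^{-1}r_{o,\zeta}(n_i+\cdot)$ converge to a line. Its endpoints are $\zeta^+=\lim c_i^{-1}\zeta\in K$ and $\zeta^-=\lim c_i^{-1}o$. The point $\zeta^-$ is fixed by $H$, so it is a constant section. The constants $\ip{\zeta^-}\xi$ and $\ip{\zeta^-}\eta$ are equal, since $\xi$ and $\eta$ have the same law. By Lemma \ref{ParallelLem} they vanish. Hence $\zeta^-\in A^\circ$, which contradicts $\ip{\zeta^+}{\zeta^-}=-1$.
\end{proof}

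\subsection{A ping-pong criterion}

\begin{lem}\label{PingPongLem}
Let $B\subseteq\partial X$ be closed and invariant, and let $t>0$. Suppose that almost surely some $b\in B$ satisfies $\ip b\xi\ge t$. If $H$ has no nonabelian free subgroup, then almost surely some $b\in B$ satisfies both $\ip b\xi\ge t$ and $\ip b\eta\ge-t$.
\end{lem}
\begin{proof}
We first recall $\pi$-convergence \cite{PS}. If $h_n^{\pm1}o\to\zeta^\pm\in\partial X$, and $a_n\to a$, $h_na_n\to a'$ in $\partial X$, then
\begin{equation}\label{PiConvEq}
\ip a{\zeta^-}+\ip{a'}{\zeta^+}\ge0.
\end{equation}
Indeed, compare the increments of the convex function $b_{a_n}$ on the first and last subsegments of length $s$ of $[o,h_n^{-1}o]$. In the limit this gives $b_a(r_{o,\zeta^-}(s))+b_{a'}(r_{o,\zeta^+}(s))\le0$. Now apply (\ref{SlopeEq}).

For $\zeta\in\partial X$, consider the compact sets
$$B_\zeta=\{b\in B:\ip b\zeta\ge t\}\ \subseteq\ R_\zeta=\{b\in B:\ip b\zeta\ge-t\}.$$
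Suppose that the conclusion fails. By ergodicity, $B_\xi\cap R_\eta=\emptyset$ for $\nu\otimes\nu$-almost every pair.

Let $w_n,w_n'$ be independent walks and put $h_n=w_n(w_n')^{-1}$. The pair $(w_n,h_n)$ has the law of $(w_n,w_{2n})$. Hence $h_no$ converges in probability to $\lim w_no$, and likewise $h_n^{-1}o$ converges to $\lim w'_no$. Using four independent walks and passing to a subsequence, we obtain sequences $h_{1,n},h_{2,n}\in H$ with $h_{i,n}^{\pm1}o\to\zeta_i^\pm$. Moreover, $B_\zeta\ne\emptyset$ and $B_\zeta\cap R_{\zeta'}=\emptyset$ for any two of the four points $\zeta_i^\pm$.

Choose pairwise disjoint neighborhoods $U_\zeta$ of the four sets $B_\zeta$ in $B$, such that $\overline{U_\zeta}\cap R_{\zeta'}=\emptyset$ for $\zeta'\ne\zeta$. By (\ref{PiConvEq}) and compactness, for large $n$ we have
$$h_{i,n}^{\pm1}U_\zeta\subseteq U_{\zeta_i^\pm}\qquad\text{whenever }\zeta\ne\zeta_i^\mp.$$
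By ping-pong, $h_{1,n}$ and $h_{2,n}$ generate a free group of rank two. This is a contradiction.
\end{proof}

\section{Rigid sections}\label{SecRigid}

In this section and the next, we assume the hypotheses of Theorem \ref{RegularFreeThm}.

\subsection{Construction of rigid sections}

\begin{defn}
A section $y$ in a compact metrizable $H$-space is \emph{rigid} if it is a function of the future and its law is the only stationary measure on $\supp y$.
\end{defn}

By Lemma \ref{SectionLem}(1), every forward section with values in $\supp y$ then equals $y$ almost surely. Consequently, a countable tuple of rigid sections is rigid. The definition applies to sections $\Omega\to\C$, since they have constant norm.

\begin{lem}\label{ConstructLem}
Let $y$ be rigid. Let $Q\subseteq\supp y\times K$ be non-empty, closed and invariant, with convex fibers over $\supp y$. Then there exists a rigid section $z$ in $K$ such that $(y,z)\in Q$ almost surely.
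\end{lem}
\begin{proof}
For large $r$, the set $Q\cap\{|z|\le r\}$ is non-empty, compact and invariant. It carries a stationary measure, hence a forward section. The first coordinate of this section is $y$. So the fiber $Q_y$ is almost surely non-empty. Let $z$ be its unique point of least norm. This is a section depending only on the future.

Any stationary measure on $\supp z$ lifts to a stationary measure on the compact set $\supp(y,z)\subseteq Q$. Let $(y',z')$ be a forward section with the lifted law. Then $y'=y$, so $z'\in Q_y$. Since $|z'|=|z|$, we get $z'=z$. Thus $z$ is rigid.
\end{proof}

Let $\cR$ be the set of rigid sections in $K$, up to null sets. It is a metric space under $\rho$, and it is invariant under scaling.

\begin{lem}\label{RigidSpaceLem}
The space $\cR$ is a complete CAT(0) space of dimension at most $D$. Every nonzero $y\in\cR$ satisfies $t(y)>0$.
\end{lem}
\begin{proof}
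Apply Lemma \ref{ConstructLem} to constraints of the form $\rho(z,y_j)\le r_j$ with $y_j\in\cR$. This shows that the pointwise midpoint of two rigid sections is rigid, and that so is the pointwise limit of a Cauchy sequence. Hence $\cR$ is complete and CAT(0). A separable subset of $\cR$ embeds isometrically in $\C$, by evaluating a countable dense subset at a typical $\omega$. This bounds the dimension.

If $t(y)\le0$, then Lemma \ref{SupportIneqLem} with $x=\eta$ gives $y\in A^\circ$. So $y=0$ by Lemma \ref{ConeLem}.
\end{proof}

Regularity is used for the first time in the following lemma.

\begin{lem}\label{NonzeroLem}
The space $\cR$ contains a nonzero section.
\end{lem}
\begin{proof}
Let $B\subseteq A$ be a minimal non-empty closed invariant set. Define $t_0$ by $-t_0=\inf_{B\times A}\ip\cdot\cdot$. By Lemma \ref{ConeLem}, $t_0>0$.

\textbf{Step 1.} \emph{Every forward section $y$ in $B$ satisfies $t(y)=t_0$.} For $\epsilon>0$, put
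$$\phi(b)=\nu\{a:\ip ba<-t_0+\epsilon\},\qquad b\in B.$$
This function is lower semicontinuous, positive somewhere, and satisfies $\phi(b)=\sum_g\mu(g)\phi(g^{-1}b)$. Its minimum set is closed and invariant, so $\phi$ is a positive constant. The martingale $\phi(w_n^{-1}b)$ converges to an indicator function, so the constant is $1$. Thus, for each $b\in B$, we have $\ip b\eta=-t_0$ almost surely. As $y$ is independent of $\eta$, the claim follows from Lemma \ref{ParallelLem}.

\textbf{Step 2.} Take a forward section $b$ in $B$ on an ergodic extension. Let $m$ be its conditional law given $\omega$. This is a section in $\operatorname{Prob}(B)$ depending only on the future. \emph{We claim that $m$ is rigid.}

By regularity, $x=(-1,\delta e(b))$ is backward for some $\delta>0$. Its conditional law $\kappa$ given $\omega$ depends only on the past. The conditional law of $(x,b)$ is a coupling of $\kappa$ and $m$, supported on the closed set
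\begin{equation}\label{CouplingEq}
\{(x',y'):\ip{x'}{y'}\ge-t_0+\delta(1-t_0^2)\}.
\end{equation}
The existence of such a coupling is a closed condition on pairs of measures. Since $\kappa$ and $m$ are independent, it holds on all of $\supp\kappa\times\supp m$.

Let $m'$ be a forward section in $\supp m$. A point sampled from $m'$ is a forward section in $B$. By Step 1, $m'$ is almost surely carried by points $(t_0,e')\in\cP$ with $|e'|^2=1-t_0^2$. The measure $\kappa$ is carried by points $(-1,\delta e)$ with $|e|^2=1-t_0^2$. For two such points, (\ref{CouplingEq}) forces $e'=e$. So $m'$ is the image of $\kappa$ under $(-1,\delta e)\mapsto(t_0,e)$. This image is $m$, which proves the claim.

\textbf{Step 3.} Apply Lemma \ref{ConstructLem} to
$$Q=\Big\{(m',z)\in\supp m\times K:\int\ip zy\,dm'(y)\ge1\Big\}.$$
This set is closed and invariant, has convex fibers, and almost surely contains $(m,\xi/t_0)$. The resulting rigid section is nonzero.
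\end{proof}

\subsection{An interior point}

\begin{lem}\label{InteriorLem}
There exist $p,y_1,\dots,y_N\in\cR$ with $y_i\ne p$, a constant $c_0>0$, and weights $\alpha_i>0$ of sum $1$, with the following property. Put $r_i=\rho(p,y_i)$ and $G_i(z)=\rho(z,y_i)^2-r_i^2$. Then for every $z\in\cR$,
\begin{align}
\max_iG_i(z)&\ge c_0\,\rho(z,p),\label{InteriorEq}\\
\sum_i\alpha_iG_i(z)&\ge0.\label{BarycenterEq}
\end{align}
\end{lem}
\begin{proof}
By Lemmas \ref{RigidSpaceLem} and \ref{NonzeroLem}, the dimension of $\cR$ is finite and positive. Take $p$ as in Lemma \ref{FiniteDimLem}(3). Choose the $y_i$ so that every point of the round sphere is within $\pi/3$ of the direction to some $y_i$. For $z\ne p$, some angle $\angle_p(z,y_i)$ is then at least $2\pi/3$. The law of cosines gives $G_i(z)\ge r_i\rho(z,p)$, proving (\ref{InteriorEq}).

Also $G_j(z)\ge-2r_j\rho(z,p)$ for every $j$. So for small $\epsilon>0$, the convex functions $G_i'=G_i+\epsilon\sum_jG_j$ have nonnegative maximum everywhere. The set
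$$\{s\in\R^N:\text{ some }z\in\cR\text{ has }G'_i(z)<s_i\text{ for all }i\}$$
is therefore open and convex, and misses the origin. A separating hyperplane gives a probability vector $(\alpha'_i)$ with $\sum\alpha_i'G_i'\ge0$. Normalizing the positive weights $\alpha_i'+\epsilon$ gives (\ref{BarycenterEq}).
\end{proof}

We fix these data from now on, and write $y=(y_1,\dots,y_N)$.

\begin{lem}\label{TupleLem}
The following hold.
\begin{enumerate}
\item If $p'\in\supp p$ and $y_i'\in\supp y_i$, then $\rho(p',y_i')\ge r_i$.
\item If $(p',y')\in\supp(p,y)$, then $\rho(p',y_i')=r_i$ for all $i$, and $p'$ is the barycenter of $\sum\alpha_i\delta_{y_i'}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The pairs in $\supp p\times\supp y_i$ at distance at most $\rho(p',y_i')$ form a non-empty compact invariant set. It carries a forward section, which must be $(p,y_i)$.

(2) Lower semicontinuity gives $\rho(p',y_i')\le r_i$, and (1) gives equality. Suppose that $p'$ is not the barycenter. Then some $z'\in K$ has
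$$V:=\sum\alpha_i\rho(z',y_i')^2<\sum\alpha_ir_i^2.$$
Apply Lemma \ref{ConstructLem} to the constraint $\sum\alpha_i\rho(z,y_i)^2\le V$. This gives $z\in\cR$ violating (\ref{BarycenterEq}).
\end{proof}

Since $\cP$ is a convex product, every section $(p',y')$ in $\supp(p,y)$ satisfies
\begin{equation}\label{AverageEq}
t(p')=\sum\alpha_it(y_i').
\end{equation}
In particular $t(p)>0$. Indeed, otherwise all $y_i$ and $p$ would vanish by Lemma \ref{RigidSpaceLem}. After scaling, we assume that $|p|=1$.

\section{Regular random walks produce free subgroups}\label{SecFree}

We now prove Theorem \ref{RegularFreeThm}. Assume for a contradiction that $H$ has no nonabelian free subgroup.

The failure of ping-pong will give points of $\supp p$ close to $p$, in directions almost orthogonal to all the $y_i$. Helly's theorem will turn these points into a rigid section in such a direction. This is impossible by (\ref{InteriorEq}).

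\subsection{Nearby points in the support}
Fix $\epsilon_j\to0$ with $0<\epsilon_j<t(p)$. Apply Lemma \ref{PingPongLem} to $B=\supp p$ and $t=t(p)-\epsilon_j$, and then apply Lemma \ref{SectionLem}(3) with $Z=\supp(p,y)$. By Lemma \ref{ParallelLem}, we obtain sections $(p^j,y^j)$ in $\supp(p,y)$ with
$$t(p^j)=t(p)-\epsilon_j.$$
In particular $p^j\ne p$. We place all these sections on one ergodic extension.

\begin{lem}\label{VerticalLem}
There exists $C$, independent of $j$, such that every point $z$ of the segment $[p,p^j]$ satisfies
$$\rho(z,y_i)^2\le r_i^2+C\sqrt{\epsilon_j}\,\rho(z,p),\qquad1\le i\le N.$$
\end{lem}
\begin{proof}
Lemma \ref{SupportIneqLem} with $x=\eta$ gives $t(y_i^j)\le t(y_i)$. Together with (\ref{AverageEq}), this yields
$$0\le t(y_i)-t(y_i^j)\le\epsilon_j/\alpha_i.$$
By regularity, $(-1,\delta_ie(y_i))$ is backward for some $\delta_i>0$. Applying Lemma \ref{SupportIneqLem} to this section gives
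$$\ip{e(y_i)}{e(y_i^j)}\ge|e(y_i)|^2-\frac{\epsilon_j}{\alpha_i\delta_i}.$$
Since $|y_i^j|=|y_i|$, we obtain $\rho(y_i,y_i^j)^2=2|y_i|^2-2\ip{y_i}{y_i^j}=O(\epsilon_j)$.

By Lemma \ref{TupleLem}, $\rho(p,y_i^j)\ge r_i=\rho(p^j,y_i^j)$. So (\ref{QuadEq}) gives
$$\rho(p^j,y_i)^2\le r_i^2+2\rho(p,p^j)\rho(y_i,y_i^j).$$
This is the assertion for $z=p^j$. The general case follows by convexity.
\end{proof}

For a function $f$ on $\C$, let $\partial_jf$ be its right derivative at $p$ along the unit speed segment $[p,p^j]$.

\begin{lem}\label{AcuteLem}
There exists a backward section $x$ such that $\limsup_j\partial_j\ip x\cdot>0$.
\end{lem}
\begin{proof}
For any backward section $x$, the derivatives $\partial_j\ip x\cdot$ are almost surely constant. They are nonnegative, because $\ip x\cdot$ is concave and $\ip x{p^j}\ge\ip xp$ by Lemma \ref{SupportIneqLem}. Suppose that they tend to $0$ for every backward $x$.

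Taking $x=\eta$ gives $\partial_jt\to0$. By regularity, it follows that $\partial_j\ip e\cdot\to0$ for every section $e$ in $\cL$. Hence $\partial_j\ip q\cdot\to0$ for every section $q$ in $\C$. For $q\ne p$, the first variation formula gives
$$\rho(p,q)\cos\angle_p(q,p^j)=\partial_j\ip q\cdot-\partial_j\ip p\cdot.$$
Therefore $\angle_p(q,p^j)\to\pi/2$.

Apply this to the countably many sections obtained from $p$ and the $p^j$ by repeatedly taking midpoints. Evaluate them at one typical point of the extension. The metric closure of their values is a complete convex set $Y\subseteq\C$. Let $u_j\in\Sigma_pY$ be the direction to $p^j$. By density,
\begin{equation}\label{WeakNullEq}
\ip v{u_j}\longrightarrow0\qquad\text{for every }v\text{ in the tangent cone }T_pY.
\end{equation}
We may thus pass to a subsequence for which the set $\{u_j\}$ has diameter at most $\sqrt2+\epsilon$, with $\epsilon$ as small as we like. The cone $T_pY$ has dimension at most $D$. By Jung's inequality, there exist $v\in T_pY$ and $r<1$ such that all $u_j$ are within distance $r$ of $v$. Then $2\ip v{u_j}\ge1-r^2$, contradicting (\ref{WeakNullEq}).
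\end{proof}

\subsection{Proof of Theorem \ref{RegularFreeThm}}
Let $x$ be given by Lemma \ref{AcuteLem}, scaled so that $|x|=1$. Choose $c>0$ with $\partial_j\ip x\cdot>c$ for infinitely many $j$. Put
$$\beta=\ip xp,\qquad\kappa=\frac{c\,c_0}{2(D+1)}.$$
Fix one of these indices $j$ with $C\sqrt{\epsilon_j}\le\kappa$. For a sufficiently small constant $s>0$, the section $q\in[p,p^j]$ at distance $s$ from $p$ satisfies $\ip xq\ge\beta+cs$.

For $y'\in\supp y$, define the compact convex set
$$Q(y')=\{z\in K:\ \rho(z,y_i')^2\le r_i^2+\kappa s\text{ for all }i,\ \ \ip{x'}z\ge\beta\text{ for all }x'\in\supp x\}.$$
By Lemma \ref{VerticalLem}, Lemma \ref{SupportIneqLem} and concavity, $q\in Q(y)$ almost surely. Consider the following condition on a pair $(x',y')$:
\begin{equation}\label{GainEq}
\text{some }z\in Q(y')\text{ satisfies }\ip{x'}z\ge\beta+cs.
\end{equation}
It is a closed condition, and it holds almost surely for $(x,y)$. Since $x$ and $y$ are independent, it holds on all of $\supp x\times\supp y$.

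Fix $y'\in\supp y$. For $x'\in\supp x$, put
$$Q(y',x')=\Big\{z\in Q(y'):\ip{x'}z\ge\beta+\frac{cs}{D+1}\Big\}.$$
Any $D+1$ of these convex sets meet. Indeed, by Jensen's inequality they all contain the barycenter, with equal weights, of the corresponding points given by (\ref{GainEq}). By Helly's theorem and compactness, $\bigcap_{x'}Q(y',x')$ is non-empty.

These intersections are the fibers of a closed invariant subset of $\supp y\times K$. So Lemma \ref{ConstructLem} provides $z\in\cR$ with
$$\max_iG_i(z)\le\kappa s,\qquad\ip xz\ge\ip xp+\frac{cs}{D+1}.$$
The second inequality implies $\rho(z,p)\ge cs/(D+1)$. By (\ref{InteriorEq}), we get $\max_iG_i(z)\ge2\kappa s$. This contradicts the first inequality. \qed

\section{Visible random walks are regular}\label{SecVisible}

This section proves Theorem \ref{VisibleRegularThm}. Let $X$ be a Hadamard manifold of bounded geometry, and suppose that the walk is visible.

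Let $P=P(\omega)\subseteq X$ be the union of the lines from $\eta$ to $\xi$. It is the minimum set of $b_\xi+b_\eta$, and it splits as the product of $\R$ and a convex cross-section. By (\ref{SlopeEq}) and convexity, $b_\xi+b_\eta$ does not increase along a ray towards a point of $I(\xi,\eta)$. Hence $\partial P=I(\xi,\eta)$, which is the unit sphere of $\cP$.

Fix a section $e$ in $\cL$ on an ergodic extension, with $|e|=1$. By time reversal, it suffices to prove that
$$a=(\cos\theta,\sin\theta\cdot e)$$
is forward for small $\theta>0$.

We first show that the direction of $e$ transverse to $\xi$ carries no information about the past. Given this direction, a tangent frame of $P$ near $w_no$, known to exponential accuracy, determines $a$ approximately. Finally, such frames forget the past at a negligible rate.

\subsection{An entropy criterion}
We write $\Ent$ for entropy and $\Inf$ for mutual information. Put $\F_k=\sigma(g_n:n>k)$. Let $z$ be a section and $j\ge0$. Given $\F_{-j}$, the variables $z$ and $z\circ T^{-j}$ determine each other. So the chain rule and stationarity give
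\begin{equation}\label{ChainEq}
\Inf(g_{-n+1},\dots,g_0;z\mid\F_0)=n\,\Inf(g_0;z\mid\F_0).
\end{equation}
In particular, \emph{$z$ is forward if $\Inf(g_0;z\mid\F_0)=0$}.

We also use the lower semicontinuity of information. Let $\gamma$ be a finite-valued variable and $\G$ a $\sigma$-algebra. If $z$ is a limit in probability of $\G\vee\sigma(W_k)$-measurable variables, then
\begin{equation}\label{LscEq}
\Inf(\gamma;z\mid\G)\le\liminf_k\Inf(\gamma;W_k\mid\G).
\end{equation}
This follows by approximating $z$ with finite partitions whose boundaries have measure zero.

\subsection{The transverse direction}
Define a pseudo-metric on $X$ by
$$d_\xi(x,x')=\inf_{s,s'\ge0}d(r_{x,\xi}(s),r_{x',\xi}(s')).$$
The completion $X_\xi$ of the associated metric space is CAT(0), and the cross-section of $P$ embeds isometrically in it \cite[Section 2]{Leeb}. A finite subset of $X_\xi$ is arbitrarily close to being isometric to a subset of $X$. By volume comparison, a $1$-separated subset of an $r$-ball in $X_\xi$ therefore has at most $\exp(C(r+1))$ points.

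The rays in $P$ towards $e$ project to asymptotic rays in $X_\xi$. They define a point $\hat e\in\partial X_\xi$. We regard $\hat e$ as a section by pulling back its Busemann function to $X$. It then takes values in the compact space of $1$-Lipschitz functions modulo constants.

\begin{lem}\label{TransverseLem}
We have $\Inf(g_0;\hat e\mid\F_0)=0$.
\end{lem}
\begin{proof}
From a fixed dense sequence in $X$, choose greedily a subset that is $1$-separated for $d_\xi$. This choice is $\F_0$-measurable. Let $V_R$ be the first chosen point within distance $2$ of the point at time $R$ on the ray in $X_\xi$ from $o$ to $\hat e$. Then $V_R\to\hat e$ as $R\to\infty$. By stationarity,
\begin{align*}
\Inf(g_{-n+1},\dots,g_0;V_R\mid\F_0)
&=\Ent(V_R\circ T^{-n}\mid\F_{-n})-\Ent(V_R\mid\F_{-n})\\
&\le\Ent(V_R\circ T^{-n}\mid V_R,\F_{-n}).
\end{align*}
The rays from $o$ and $w_{-n}o$ to $\hat e$ stay within distance $d_\xi(o,w_{-n}o)$ of each other. Hence the last term is at most $C(5+\mathbb E\,d_\xi(o,w_{-n}o))$, uniformly in $R$.

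The variable $d_\xi(o,w_{-n}o)$ has the same law as $d_\xi(o,w_no)$. Its expectation is $o(n)$ by (\ref{TrackEq}) and bounded convergence. Now let $R\to\infty$ using (\ref{LscEq}), and then let $n\to\infty$ in (\ref{ChainEq}).
\end{proof}

\subsection{Dynamics of tangent frames}
The relative interior $P^\circ$ of the convex set $P$ is a convex, totally geodesic submanifold \cite[Theorem 1.6]{CG}. Its dimension $m$ is almost surely constant. We call $d(q,P\setminus P^\circ)$ the \emph{depth} of a point $q\in P^\circ$.

Let $\mathcal V$ be the bundle of orthonormal $m$-frames $Z:\R^m\to T_xX$. For $\Delta=(v,R)\in\R^m\times O(m)$, define $Z\cdot\Delta$ by parallel transporting $Z$ along $\exp(sZv)$, $0\le s\le1$, and then composing with $R$. This operation commutes with isometries. Any two frames tangent to $P^\circ$ differ by a unique $\Delta$, and $|v|$ is the distance between their base points.

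The map $Z\mapsto Z\cdot\Delta$ is a diffeomorphism, with inverse of the same form. By bounded geometry and Gronwall's inequality, the first two derivatives of $(Z,\Delta)\mapsto Z\cdot\Delta$ are bounded by $\exp(C(1+|v|))$.

By second countability, there exist a frame $Z_*$ and $r_0\in(0,1)$ with the following property. Every neighborhood of $Z_*$ contains, with positive probability, a frame tangent to $P^\circ$ at a point of depth at least $3r_0$.

Choose a small coordinate disc $\Theta'$ through $Z_*$, transverse and complementary to the submanifold $\{Z_*\cdot\Delta\}$. For a small neighborhood $U$ of $(0,\mathrm{id})$, the map $(Z,\Delta)\mapsto Z\cdot\Delta$ is a diffeomorphism from $\Theta'\times U$ onto an open set. Let $\Pi$ be the projection of this open set to $\Theta'$. Let $\Theta\subset\Theta'$ be a much smaller disc about $Z_*$.

Let $E\subseteq\Omega$ be the event that $\Theta$ contains a frame tangent to $P^\circ$ at a point of depth at least $2r_0$. Then $\mathbb P(E)>0$. This frame is unique, since two such frames differ by an element of $U$. Denote it by $Z(\omega)$.

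For $\omega\in E$, let $\tau=\tau(\omega)$ be the first return time to $E$. Define $\Delta(\omega)=(v,R)$ and a local map $F_\omega$ of $\Theta'$ by
$$w_\tau Z(T^\tau\omega)=Z(\omega)\cdot\Delta(\omega),\qquad F_\omega(Z)=\Pi\big(w_\tau^{-1}(Z\cdot\Delta(\omega))\big).$$
Note that $|v|=O(\tau)$.

\begin{lem}\label{ReturnMapLem}
There exists $C_1$ such that the following hold for almost every $\omega\in E$.
\begin{enumerate}
\item The map $F_\omega$ is defined on the ball of radius $\exp(-C_1\tau)$ about $Z(\omega)$, with $C^2$-norm at most $\exp(C_1\tau)$. Its derivative at $Z(\omega)$ has an inverse of norm at most $\exp(C_1\tau)$.
\item Suppose that $\omega'\in E$ has the same $\tau$ and $w_\tau$ as $\omega$, and that $Z(\omega'),\Delta(\omega')$ are within $\exp(-C_1\tau)$ of $Z(\omega),\Delta(\omega)$. Then $Z(T^\tau\omega')=F_\omega(Z(\omega'))$.
\end{enumerate}
\end{lem}
\begin{proof}
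(1) The domain and the upper bound follow from the derivative estimates above. The diffeomorphism $Z\mapsto Z\cdot\Delta(\omega)$ sends frames tangent to $P^\circ$ near $Z(\omega)$ to frames tangent to $P^\circ$. Its derivative and the inverse derivative therefore descend to the normal spaces of this submanifold of $\mathcal V$. These normal spaces are identified with tangent spaces of $\Theta$ and $w_\tau\Theta$ with bounded distortion. This bounds the inverse.

(2) Join $\Delta(\omega')$ to $\Delta(\omega)$ by a short path $\Delta_s$. If $C_1$ is large, the path $Z(\omega')\cdot\Delta_s$ is shorter than any prescribed constant. It starts at $w_\tau Z(T^\tau\omega')$, whose base point has depth at least $2r_0$ in $P(\omega')$. Since $P(\omega')^\circ$ is totally geodesic and convex, the whole path consists of frames tangent to it. Its endpoint thus differs from its starting point by an element of $U$. Now apply $\Pi\circ w_\tau^{-1}$.
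\end{proof}

By Kac's lemma, $\tau$ is integrable on $E$. So Oseledets' theorem applies to the derivatives of the maps $F_\omega$. We measure the exponents per unit time of $T$. There exist $\lambda>0$ and an invariant splitting
$$T_{Z(\omega)}\Theta=E^-\oplus E^+$$
such that all exponents are at most $-4\lambda$ on $E^-$ and nonnegative on $E^+$. Either summand may be zero.

Partition $\Theta$ by a grid whose cells have diameter $\exp(-\lambda n)$. Let $k\ge0$ be the first time with $T^k\omega\in E$. Let $W_n(\omega)$ record $\min(k,n)$ and the cell containing $Z(T^k\omega)$. This variable takes $\exp(O(n))$ values.

\begin{lem}\label{MemoryLem}
We have $\Ent(W_n\circ T^n\mid W_n\circ T^{2n},\F_0)=o(n)$.
\end{lem}
\begin{proof}
Fix a small $\epsilon\in(0,\lambda)$. The constants $C_2,C_3,C_4$ below do not depend on $\epsilon$.

\textbf{Step 1.} \emph{A partition of finite entropy.} By the theorems of Oseledets and Egorov, there is a subset of $E$ of positive measure on which the Lyapunov estimates hold uniformly after some time. By Rokhlin's lemma, we may shrink it so that its return time exceeds that time. We obtain $E'\subseteq E$ of positive measure, with first return time $\tau'$, having the following properties.

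The projections onto $E^\pm$ are uniformly bounded on $E'$. Let $F'$ be the composition of the maps $F$ up to time $\tau'$, and let $L$ be its derivative at $Z(\omega)$. Then
$$|Lv|\le\exp(-3\lambda\tau')|v|\quad(v\in E^-),\qquad|Lv|\ge\exp(-\epsilon\tau')|v|\quad(v\in E^+).$$
By Lemma \ref{ReturnMapLem}(1), $F'$ has $C^2$-norm at most $\exp(C_2\tau')$ on a ball of radius $\exp(-C_2\tau')$.

Choose a large constant $J\ge\max(C_1,C_2)$. Define a countably valued label $\Lambda(\omega)$ recording the following data.
\begin{itemize}
\item Whether $\omega\in E$, and whether $\omega\in E'$.
\item If $\omega\in E$: the time $\tau$, and $Z(\omega),\Delta(\omega)$ to accuracy $\exp(-J\tau)$.
\item If $\omega\in E'$: the time $\tau'$, and $Z(\omega)$ to accuracy $\exp(-J\tau')$.
\end{itemize}
The return times are integrable, so $\Ent(\Lambda)<\infty$. The $\sigma$-algebras $\F_{-k}$ generate the full $\sigma$-algebra of $\Omega$. Hence $\Ent(\Lambda\circ T^k\mid\F_0)=\Ent(\Lambda\mid\F_{-k})\to0$, and
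\begin{equation}\label{LabelEq}
\Ent(\Lambda,\Lambda\circ T,\dots,\Lambda\circ T^{3n}\mid\F_0)=o(n).
\end{equation}

\textbf{Step 2.} \emph{A cone estimate.} Let $\omega,\omega'$ have the same future and the same labels at times $0,\dots,3n$. At a visit $k$ to $E$, write $\delta(k)=Z(T^k\omega')-Z(T^k\omega)$ in the coordinates of $\Theta$. Decompose $\delta=\delta^-+\delta^+$ using the splitting for $\omega$, and put $\|\delta\|=\max|\delta^\pm|$.

Let $k$ and $k'=k+\tau'$ be consecutive visits to $E'$ in $[0,3n]$. By Lemma \ref{ReturnMapLem}(2) and Taylor's formula,
$$|\delta(k')-L\delta(k)|\le\exp((C_2-J)\tau')\,|\delta(k)|.$$
If $J$ is large enough, this implies
\begin{align*}
|\delta^-(k')|&\le\exp(-2\lambda\tau')\|\delta(k)\|,\\
|\delta^+(k')|&\ge\exp(-2\epsilon\tau')\|\delta(k)\|\qquad\text{if }|\delta^+(k)|\ge|\delta^-(k)|.
\end{align*}
So the condition $|\delta^+|\ge|\delta^-|$ persists once it holds. Consequently, for visits $k_0\le k_1\le k_2$ to $E'$ in $[0,3n]$,
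\begin{equation}\label{ThreeTimesEq}
\|\delta(k_1)\|\le\max\Big\{\exp(-2\lambda(k_1-k_0))\|\delta(k_0)\|,\ \exp(2\epsilon(k_2-k_1))\|\delta(k_2)\|\Big\}.
\end{equation}

\textbf{Step 3.} \emph{Counting cells.} Call $\omega$ \emph{good} if every subinterval of $[0,3n]$ of length $\epsilon n$ contains a visit to $E'$. This event is determined by the labels, and its probability tends to $1$.

Suppose that $\omega,\omega'$ are as in Step 2, are good, and have the same value of $W_n\circ T^{2n}$. Let $l_1,l_2$ be the first visits to $E$ at or after $n$ and $2n$, respectively. Among the visits to $E'$, let $k_0$ be the first one, $k_1$ the last one at or before $n$, and $k_2$ the first one at or after $2n$.

We have $|\delta(l_2)|\le\exp(-\lambda n)$. Use the Lipschitz bound of Lemma \ref{ReturnMapLem} from $l_2$ to $k_2$, then (\ref{ThreeTimesEq}), and then the Lipschitz bound from $k_1$ to $l_1$. For large $n$, this gives
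$$|\delta(l_1)|\le\exp(C_3\epsilon n-\lambda n).$$
Thus, on the good event, the future, the labels and $W_n\circ T^{2n}$ leave at most $\exp(C_4\epsilon n)$ possible values for $W_n\circ T^n$. The complementary event contributes $o(n)$ to the entropy. By (\ref{LabelEq}), the entropy in the statement is at most $C_4\epsilon n+o(n)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{VisibleRegularThm}}
For $j\ge0$, put $\G_{-j}=\F_{-j}\vee\sigma(\hat e)$. Choose $\chi>0$ such that the time $r$ map of the geodesic flow is $\exp(\chi r)$-Lipschitz. Fix $\theta\in(0,\pi/2)$ with
\begin{equation}\label{AngleEq}
2\chi\ell\tan\theta<\lambda.
\end{equation}

\begin{lem}\label{DetermineLem}
Let $j=j(n)\in[n,2n]$. As $n\to\infty$, the point $a$ is a limit in probability of $\G_0\vee\sigma(W_n\circ T^j)$-measurable variables.
\end{lem}
\begin{proof}
Take two samples which are conditionally independent given $\G_0$ and $W_n\circ T^j$. Mark the second by primes. It suffices to show that the distance between $a$ and $a'$, in a metric for the cone topology, tends to $0$ in probability.

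The two samples have the same future, the same $\xi$ and the same $\hat e$. With probability tending to $1$, they also have the same first visit $k\ge j$ to $E$. Consider the frames $Z=w_kZ(T^k\omega)$ and $Z'=w_kZ(T^k\omega')$, based at $q\in P$ and $q'\in P'$. They are within distance $O(\delta)$ of each other, where $\delta=\exp(-\lambda n)$. Let $Zv$ and $Z'v'$ be the unit vectors pointing to $e$ and $e'$.

We claim that $|v-v'|=O(\delta)$. The rays $r_{q,e}$ and $r_{q',e'}$ project to asymptotic rays in $X_\xi$, and $b_\xi$ is constant along each of them. So the points $x=\exp(r_0Zv)$ and $x'=\exp(r_0Z'v')$ satisfy
$$d_\xi(x,x')+|b_\xi(x)-b_\xi(x')|=O(\delta).$$
The point $x''=\exp(r_0Z'v)$ is within $O(\delta)$ of $x$, so the same estimate holds for $x''$ and $x'$. Both of these points lie in $P'$, since $q'$ has depth at least $2r_0$. The product structure of $P'$ gives
$$d(x',x'')^2=d_\xi(x',x'')^2+|b_\xi(x')-b_\xi(x'')|^2=O(\delta^2).$$
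Since $\exp_{q'}$ does not decrease distances, the claim follows.

Put $r=\ell j\tan\theta$. By the claim and (\ref{AngleEq}),
$$d(r_{q,e}(r),r_{q',e'}(r))=O(\exp(\chi r-\lambda n))\longrightarrow0.$$
On the other hand, $q$ is at bounded distance from $w_ko$, and $k-j=o(n)$. By (\ref{TrackEq}), $q$ is within $o(n)$ of the point at time $\ell j$ on a fixed line in $P$ directed towards $\xi$. So $r_{q,e}(r)$ is within $o(n)$ of $r_{o,a}(\ell j/\cos\theta)$, and it converges to $a$. The second sample has the same law, so $r_{q',e'}(r)$ approximates $a'$ in probability. This proves the lemma.
\end{proof}

Let $h=\Inf(g_0;a\mid\G_0)$. By Lemma \ref{DetermineLem}, (\ref{LscEq}) and stationarity, we have uniformly for $n\le j<2n$,
$$h-o(1)\le\Inf(g_0;W_n\circ T^j\mid\G_0)=\Ent(W_n\mid\G_{-j})-\Ent(W_n\mid\G_{-j-1}).$$
Sum over $j$ and use stationarity once more:
\begin{align*}
nh-o(n)&\le\Ent(W_n\circ T^n\mid\G_0)-\Ent(W_n\circ T^{2n}\mid\G_0)\\
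&\le\Ent(W_n\circ T^n\mid W_n\circ T^{2n},\F_0).
\end{align*}
Lemma \ref{MemoryLem} shows that $h=0$. Together with Lemma \ref{TransverseLem}, this gives $\Inf(g_0;(\hat e,a)\mid\F_0)=0$. By (\ref{ChainEq}), the section $(\hat e,a)$ is forward. Hence so is $a$. \qed

\section{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{BddGeomThm}]
The Tits boundary of a Hadamard manifold has finite geometric dimension \cite[Proposition 2.1]{CL}. The universal cover of a closed smooth manifold has bounded geometry. In both cases, the walk is therefore regular by Theorem \ref{VisibleRegularThm}, and Theorem \ref{RegularFreeThm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OneSidedCor}]
By \cite{AB}, the group $H$ is non-amenable. Kesten's theorem gives $\sup_g\mathbb P(w_n=g)\le s^n$ for some $s<1$. Since $Ho$ has at most exponential growth in $X$, the drift is positive. By Theorem \ref{MainThm}, almost surely no line joins $\xi$ to $\eta$.

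If infinitely many segments $[w_{-n}o,w_no]$ met a fixed ball, a subsequence would converge to such a line. This proves (1).

At a minimum point of $b_\xi+b_\eta$, the rays to $\xi$ and $\eta$ would form a line. So this convex function has no minimum, and its non-empty sublevel sets have empty intersection. By (\ref{SlopeEq}), each of them has ideal boundary $I(\xi,\eta)$. For a nested family of closed convex sets with empty intersection, the common ideal boundary has intrinsic circumradius at most $\pi/2$ \cite[Proposition 3.2]{CM}. A center exists by compactness and lower semicontinuity of the angle. This proves (2).
\end{proof}

\end{document}
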